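\documentclass[leqno,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{them}{Theorem}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{df}[thm]{Definition}
\newtheorem{ex}[thm]{Example}
\newtheorem{rem}[thm]{Remark}
\newtheorem{step}{Step}

\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Out}{Out}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\cF}{\mathcal F}
\newcommand{\cM}{\mathcal M}
\newcommand{\cO}{\mathcal O}
\newcommand{\wT}{\widetilde T}

\title{Outer automorphism groups of left-orderable simple groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that every countable group is the outer automorphism group of a finitely generated left-orderable simple group. More generally, let $G$ be a left-orderable normal subgroup of a countable group $E$. Then $G$ embeds into a finitely generated left-orderable simple group $H$ so that the embedding extends to $E\hookrightarrow\Aut(H)$ and identifies $E/G$ with $\Out(H)$.

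In particular, every countable left-orderable group embeds into a finitely generated left-orderable simple group that has only inner automorphisms.
\end{abstract}

\maketitle

\section{Introduction}

The \emph{outer automorphism group} $\Out(H)$ of a group $H$ is the quotient of $\Aut(H)$ by the inner automorphisms. It is countable if $H$ is finitely generated. Every group is the outer automorphism group of some group \cite{Mat}, and even of a simple group \cite{DGG}. Every countable group is the outer automorphism group of a finitely generated group \cite{BW}, which can be chosen torsion-free and simple \cite{Min}.

\subsection{The realization problem for left-orderable simple groups}

A group is \emph{left-orderable} if it carries a total order that is preserved by all left multiplications.

Droste and Shelah \cite{DSh} realized every group as the outer automorphism group of the full automorphism group of an ordered set. Their groups are left-orderable, but uncountable and not simple. The simple groups of \cite{Min} are limits of small cancellation quotients, and that method gives no control over orders.

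The first finitely generated left-orderable simple groups are due to Hyde and Lodha \cite{HL}. Matte Bon and Triestino \cite{MBT} attached such a group $T(\varphi)$ to every minimal subshift $\varphi$ and showed that it determines the suspension of $\varphi$. To our knowledge, it has remained open which groups occur as outer automorphism groups of finitely generated left-orderable simple groups. We show that countability is the only restriction.

\begin{them}\label{main1}
Every countable group $Q$ is the outer automorphism group of a finitely generated left-orderable simple group. For each $Q$ there are continuum many such simple groups, up to isomorphism.
\end{them}

\subsection{Embeddings of extensions}

Darbinyan and Steenbock \cite{DS} embedded every countable left-ordered group, together with its order, into a finitely generated left-ordered simple group. We deduce Theorem \ref{main1} from a version of their theorem that prescribes all automorphisms of the simple group. We identify a centerless group with its group of inner automorphisms.

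\begin{them}\label{main2}
Let $E$ be a countable group and let $G$ be a left-ordered normal subgroup of $E$. There are a finitely generated left-ordered simple group $H$ and an embedding $\iota:E\to\Aut(H)$ such that
\begin{enumerate}
\item $\iota^{-1}(H)=G$, and $\iota:G\to H$ preserves the order;
\item $\iota$ induces an isomorphism $E/G\to\Out(H)$;
\item $\Aut(H)$ splits as a semidirect product $H\rtimes\Out(H)$.
\end{enumerate}
\end{them}

\begin{rem}
The order on $G$ need not be invariant under conjugation by $E$, the extension $E$ need not split, and $E/G$ may have torsion.
\end{rem}

\begin{cor}\label{C: intro}
\begin{enumerate}
\item Every countable left-orderable group embeds into a finitely generated left-orderable simple group $H$ with $\Out(H)=1$.
\item Every finitely generated left-orderable group $G$ embeds into a finitely generated left-orderable simple group $H$ such that all automorphisms of $G$ extend to $H$ and $\Out(H)\cong\Aut(G)$.
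\item A countable group is virtually left-orderable if and only if it embeds into $\Aut(H)$ for a finitely generated left-orderable simple group $H$ with $\Out(H)$ finite.
\end{enumerate}
\end{cor}

\subsection{Sketch of the construction}

Put $Q=E/G$. We choose a minimal homeomorphism $\varphi$ of a Cantor set $X$ that commutes with an action of $Q$. The group $H$ acts on the suspension $\Sigma$ of $\varphi$ along the flow lines, and $Q$ permutes these lines. As in \cite{DS}, we enlarge $T(\varphi)$ by homeomorphisms supported in a flow box, and simplicity comes from perfectness of the added part.

\begin{step}[Realizing the extension]
The group $E$ does not act faithfully on an ordered set in general. It does act on a continuous family of ordered sets parametrized by $X$. This gives an action of $E$ on $\Sigma$.
\end{step}

\begin{step}[Marking points]
We add homeomorphisms with isolated singularities. These single out one point of $\Sigma$ up to the actions of $H$ and $Q$. An automorphism of $H$ is induced by a homeomorphism of $\Sigma$. If this homeomorphism fixes the marked point, we show that it commutes with a first return map of $\varphi$, and then that it belongs to $H$.
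\end{step}

\begin{step}[Finite generation]
The system $(X,\varphi)$ need not be a subshift, and there may be infinitely many orbits of marked points. We encode all elements constructed so far in one further homeomorphism $f$. The enlarged group must still be normalized by $Q$. We therefore define $f$ recursively, so that it also encodes all of its own $Q$--conjugates.
\end{step}

\subsection{Plan of the paper}

Section \ref{S: prelim} states the results that we quote. In Section \ref{S: suspension}, we attach a group of homeomorphisms of $\Sigma$ to a group of local homeomorphisms and study its normal subgroups and automorphisms. Step 1 is carried out in Section \ref{S: realization}, and the constructions of Steps 2 and 3 in Section \ref{S: singular}. In Section \ref{S: aut}, we compute $\Aut(H)$ and prove the theorems.

\section{Preliminaries}\label{S: prelim}

We write $[a,b]=aba^{-1}b^{-1}$. The \emph{support} of a homeomorphism is the closure of the set of points that it moves. Two maps agree \emph{near} a set if they agree on a neighborhood of that set.

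\subsection{Dyadic maps}

A homeomorphism between open intervals of $\R$ is \emph{dyadic} if, outside a locally finite set of dyadic rationals, it is locally of the form $t\mapsto\pm2^nt+c$ with $n\in\Z$ and $c\in\Z[1/2]$.

Let $P$ be the group of compactly supported dyadic homeomorphisms of $\R$, and $P(J)$ its subgroup of elements supported in an interval $J$. Thus $F=P([0,1])$ is Thompson's group. Let $\wT$ be the group of increasing dyadic homeomorphisms of $\R$ that commute with $t\mapsto t+1$. We use the following standard facts, see \cite{CFP,GS}.

\begin{itemize}
\item[(P1)] The group $P$ is simple, and $\wT$ is finitely generated and perfect. The group $F$ is $2$--generated and has no global fixed point in $(0,1)$. Only the identity homeomorphism of $(0,1)$ commutes with $F$.
\item[(P2)] Any two non-empty open intervals are related by an increasing dyadic homeomorphism. Such a map agrees with an element of $P$ on each compact subinterval of its domain.
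\item[(P3)] If $I$ is a compact interval in an open interval $J$ and $Z\subset\R$ is bounded, then some $c\in P$ is the identity near $I$ and maps $Z$ into $J$. We call $c$ a \emph{compression}.
\item[(P4)] For a bounded open interval $J$, every homeomorphism of $\R$ supported in $J$ is a uniform limit of elements of $P(J)$.
\item[(P5)] An element of $P$ that fixes an irrational number is the identity near that number.
\end{itemize}

\begin{thm}[Brin {\cite[Theorem 1]{Brin}}]\label{T: brin}
Every automorphism of $P$ is the conjugation by an increasing or decreasing dyadic homeomorphism of $\R$.
\end{thm}

\subsection{Regular open sets}

Let $H$ be a group of homeomorphisms of a Hausdorff space $\Sigma$. For an open set $U$, let $H_U$ be the subgroup that fixes $\Sigma\setminus U$ pointwise.

\begin{thm}[Rubin \cite{Rub}]\label{T: rubin}
Suppose that $H_U\neq1$ for every non-empty open set $U$. For each $\alpha\in\Aut(H)$ there is an automorphism $\psi$ of the Boolean algebra of regular open subsets of $\Sigma$ such that $\psi(hU)=\alpha(h)\psi(U)$ for all $h$ and $U$. In particular, $\alpha(H_U)=H_{\psi(U)}$.
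\end{thm}

\subsection{Minimal systems with many symmetries}

\begin{thm}[Zucker \cite{Zuc}]\label{T: zucker}
Every countable group embeds into the centralizer of some minimal homeomorphism of the Cantor set.
\end{thm}

For the rest of the paper, we fix $E$ and $G$ as in Theorem \ref{main2} and denote the quotient map $E\to Q=E/G$ by $e\mapsto\bar e$.

We apply Theorem \ref{T: zucker} to the free product of $Q$ with a free group of rank two. This gives a minimal homeomorphism $\varphi$ of a Cantor set $X\subset\R$. The free product is centerless, so it meets $\langle\varphi\rangle$ trivially. Hence
\[D=\langle\varphi\rangle\times Q\]
acts faithfully on $X$. The fixed set of an element of $D$ is closed and $\varphi$--invariant. Therefore $D$ \emph{acts freely} on $X$.

\section{Groups of homeomorphisms of suspensions}\label{S: suspension}

\subsection{Local groups}

Let $\cF$ be the group of homeomorphisms of $X\times\R$ of the form $h(x,t)=(x,h_x(t))$ with all $h_x$ increasing. Let $\cF_c$ be its subgroup of compactly supported elements. Homeomorphisms of $\R$ act on the second coordinate, and $D$ acts on the first. Thus $P\leqslant\cF_c$, and $D$ normalizes $\cF_c$ and commutes with $P$. We call $X\times\{t\}$ the \emph{level} $t$.

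For a clopen set $C\subset X$, let $h|_C$ be equal to $h$ on $C\times\R$ and to the identity elsewhere. The map $h\mapsto h|_C$ is an endomorphism of $\cF$.

\begin{df}[Local groups]
Let $B\leqslant\cF_c$. A map is \emph{locally in $B$} at a point if it agrees with an element of $B$ near that point. The group $B$ is \emph{local} if it contains $P$ and every element of $\cF_c$ that is locally in $B$ at all points.
\end{df}

A local group $B$ is closed under $h\mapsto h|_C$. By (P2), it is normalized by all increasing dyadic homeomorphisms of $\R$. For an open interval $J$, we write $B(C,J)$ for the subgroup of elements supported in $C\times J$.

\begin{lem}\label{L: cut}
Let $B$ be local and let $h\in\cF$ be locally in $B$ at all points. If $X\times J$ contains the level $t$ and its image under $h$, then some element of $B(X,J)$ agrees with $h$ near the level $t$.
\end{lem}

\begin{proof}
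By compactness, there are a finite clopen partition $\{C_i\}$ of $X$ and elements $b_i\in B$ such that $h$ agrees with $b_i$ near $C_i\times\{t\}$. Then $b=\prod_i b_i|_{C_i}$ agrees with $h$ near the level $t$. Choose a compact interval $I\subset J$ such that $X\times I$ contains this level and its image. Conjugate $b$ by a compression that is the identity near $I$ and moves the support of $b$ into $X\times J$.
\end{proof}

The next lemma is the displacement argument of \cite[Theorem 2.2]{BIP}.

\begin{lem}\label{L: two}
If $B$ is local and perfect, then every element of $B(C,J)$ is a product of two commutators of elements of $B(C,J)$.
\end{lem}

\begin{proof}
Write $h\in B(C,J)$ as $c_1\cdots c_m$ with $c_i=[a_i,b_i]$ and $a_i,b_i\in B$. Let $X\times I$ contain the supports of all $a_i$ and $b_i$, where $I$ is a compact interval. Let $s\in P$ move $I$ entirely to the right of itself. Put
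\[
a=\prod_{i=1}^m s^ia_is^{-i},\qquad b=\prod_{i=1}^m s^ib_is^{-i},\qquad u=\prod_{i=1}^m s^{i-1}(c_i\cdots c_m)s^{1-i}.
\]
Then $[u,s]=h\prod_i s^ic_i^{-1}s^{-i}$, so $h=[u,s][a,b]$. Conjugate this equation by a compression that commutes with $h$ and moves the four supports into $X\times J$. Then apply $g\mapsto g|_C$.
\end{proof}

\subsection{The group $H(B)$}

Let $\delta(x,t)=(\varphi x,t-1)$. The \emph{suspension} of $\varphi$ is the compact metrizable space $\Sigma=(X\times\R)/\langle\delta\rangle$. The quotient map is a local homeomorphism, and we use it as a coordinate system on $\Sigma$.

Each line $\{x\}\times\R$ maps injectively onto a dense subset of $\Sigma$, called a \emph{flow line}. In particular, $\Sigma$ is connected. The group $Q$ acts on $\Sigma$. Since $D$ acts freely on $X$, no non-trivial element of $Q$ preserves a flow line.

\begin{df}
Let $B$ be a local group normalized by $\varphi$. The group $H(B)$ consists of all $h\in\cF$ that commute with $\delta$ and are locally in $B$ at all points.
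\end{df}

The group $H(B)$ contains $\wT$ and acts faithfully on $\Sigma$. An element fixes a point of $\Sigma$ if and only if it fixes the lifts of that point.

\begin{ex}
If $B$ is the group of locally constant maps $X\to P$, then $H(B)$ is the group $T(\varphi)$ of \cite{MBT}. At the other extreme, $H(\cF_c)$ is the full centralizer of $\delta$ in $\cF$. Indeed, linear interpolation shows that every element of $\cF$ is locally in $\cF_c$.
\end{ex}

Let $C$ be clopen and let $J$ be a bounded open interval. We call $C\times J$ a \emph{box} if the $\delta$--translates of $C\times\overline J$ are pairwise disjoint. This holds whenever $|J|<1$. For a box $C\times J$, the formula
\[\widehat b=\prod_{n\in\Z}\delta^nb\,\delta^{-n}\]
defines an embedding of $B(C,J)$ into $H(B)$. We denote its image by $\widehat B(C,J)$.

\begin{lem}\label{L: germs}
At every point of $X\times\R$, the elements of $B$ and the elements of $H(B)$ have the same germs. The action of $H(B)$ on $\Sigma$ is minimal.
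\end{lem}

\begin{proof}
Let $b\in B$ and $(x,t)\in X\times\R$. Choose a bounded open interval $J\ni t$ with $b\in B(X,J)$. As $\varphi$ has no periodic points, $C\times J$ is a box for some clopen neighborhood $C$ of $x$. Then $\widehat{b|_C}$ agrees with $b$ near $(x,t)$. The converse holds by definition. The orbits of $P$ are dense in $\R$ and the flow lines are dense in $\Sigma$, which gives minimality.
\end{proof}

\begin{lem}[Fragmentation]\label{L: frag}
Let $\mathcal U$ be an open cover of $\Sigma$. Then $H(B)$ is generated by the groups $\widehat B(C,J)$ such that $|J|<1$ and the image of $C\times J$ lies in a member of $\mathcal U$.
\end{lem}

\begin{proof}
Let $M(B)$ be the subgroup generated by these groups. Choose $N\geqslant3$ and a finite clopen partition $\mathcal C$ of $X$ such that each box $C\times(\frac{i-1}N,\frac{i+1}N)$, with $C\in\mathcal C$ and $0\leqslant i<N$, maps into a member of $\mathcal U$.

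Suppose first that $h\in H(B)$ satisfies $|h_x(t)-t|<\frac1{2N}$ for all $x$ and $t$. By Lemma \ref{L: cut}, for $0\leqslant i<N$ there is $b_i\in B(X,(\frac{2i-1}{2N},\frac{2i+1}{2N}))$ that agrees with $h$ near the level $i/N$. Then $(\prod_i\widehat{b_i})^{-1}h$ is the identity near all levels in $\frac1N\Z$. By locality, it equals $\prod_i\widehat{b_i'}$ with $b_i'\in B(X,(\frac iN,\frac{i+1}N))$. Splitting each $b_i$ and $b_i'$ along $\mathcal C$, we obtain $h\in M(B)$.

The metric $\sup_{x,t}|h_x(t)-h'_x(t)|$ makes $H(\cF_c)$ a topological group. It is path-connected by linear interpolation, and hence generated by each neighborhood of the identity. The previous paragraph, applied to $\cF_c$, gives $M(\cF_c)=H(\cF_c)$.

By (P4), each element of $\cF_c(C,J)$ is a uniform limit of locally constant maps $C\to P(J)$, and these belong to $B(C,J)$. So $M(B)$ is dense in $H(\cF_c)$. Thus, for any $h\in H(B)$, there is $m\in M(B)$ such that the previous paragraph applies to $m^{-1}h$.
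\end{proof}

\subsection{Simplicity and reconstruction}

The following two propositions are known for $T(\varphi)$ \cite{MBT}. The first uses the same commutator argument as \cite{MBT,DS}. The second is an instance of the reconstruction method of Ben Ami and Rubin \cite{BAR}.

\begin{prop}\label{P: simple}
The group $H(B)$ acts faithfully on each line $\{x\}\times\R$, and is therefore left-orderable. If $B$ is perfect, then $H(B)$ is simple.
\end{prop}

\begin{proof}
The action on a line is faithful because flow lines are dense.

Let $N$ be a normal subgroup of $H=H(B)$ and let $1\neq n\in N$. Choose a non-empty open set $U\subset\Sigma$ with $nU\cap U=\emptyset$. For $a,b\in H_U$ we have $[a,b]=[[a,n],b]\in N$. So $N$ contains the derived subgroup of $H_{hU}$ for every $h\in H$. By minimality, the sets $hU$ cover $\Sigma$. The groups $\widehat B(C,J)$ are perfect by Lemma \ref{L: two}, so Lemma \ref{L: frag} gives $N=H$.
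\end{proof}

\begin{prop}\label{P: spatial}
Every automorphism of $H(B)$ is the conjugation by a unique homeomorphism of $\Sigma$.
\end{prop}

\begin{proof}
Let $H=H(B)$ and $\alpha\in\Aut(H)$. Every non-empty open set contains the image of a box, so Theorem \ref{T: rubin} applies and gives $\psi$.

A family of regular open sets covers $\Sigma$ if and only if the corresponding groups $H_U$ generate $H$. One implication is Lemma \ref{L: frag}, and the other holds because $H$ fixes no point. Hence $\psi$ permutes the maximal families of regular open sets that do not cover $\Sigma$. The regular open sets form a basis, so these are exactly the families $\{U\mid z\notin U\}$, one for each $z\in\Sigma$.

We obtain a bijection $\theta$ of $\Sigma$ with $\theta(U)=\psi(U)$ for all regular open $U$. It is a homeomorphism, and $\theta h\theta^{-1}=\alpha(h)$ for all $h\in H$.

A homeomorphism that commutes with $H$ preserves the support of each element of $H$. It cannot move a non-empty open set off itself, so it is the identity. This proves uniqueness.
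\end{proof}

\section{Dynamical realization of extensions}\label{S: realization}

Fix irrational numbers $\xi,p\in(0,1/2)$ in different $P$--orbits, and put $\cO=P\xi\cup Pp$. This set is countable, dense, and consists of irrational numbers. The levels in $\cO$ are reserved for Section \ref{S: singular}.

Let $\cM$ be the group of all $h\in\cF_c$ such that $h$ and $h^{-1}$ are locally in $P$ at each point of $X\times\cO$. It is local and normalized by $D$. We also fix $J_0=(-1/8,5/8)$.

\subsection{Families of orders}

We run Cantor's back-and-forth argument with a parameter $x\in X$. Each step of that argument depends on only finitely many comparisons. This fact is used in \cite{DS} to obtain computability, and here it gives continuity in $x$.

\begin{prop}\label{P: realization}
There are elements $k_e\in\cM(X,J_0)$, $e\in E$, such that $e\mapsto\bar e\,k_e$ is a faithful action of $E$ on $X\times\R$. Moreover, for each $x\in X$ there is $t\in J_0$ such that $g\in G$ is positive if and only if $(k_g)_x(t)>t$.
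\end{prop}

\begin{proof}
For $x\in X$, define a total order $\prec_x$ on $E$ as follows. If $\bar e\neq\bar e'$, let $e\prec_xe'$ when $\bar e^{-1}x<\bar e'^{-1}x$ in $X\subset\R$. If $\bar e=\bar e'$, let $e\prec_xe'$ when $e^{-1}e'$ is positive in $G$. Extend $\prec_x$ lexicographically to $\Omega=E\times\mathbb Q$, and let $E$ act on $\Omega$ by left multiplication on the first factor. Each $\prec_x$ is dense and has no endpoints, and
\begin{equation}\label{E: equiv}
\omega\prec_x\omega'\iff e\omega\prec_{\bar ex}e\omega'.
\end{equation}
Since $Q$ acts freely on $X$, each condition $\omega\prec_x\omega'$ defines a clopen set of points $x$.

Next, choose a family $\mathcal I$ of pairwise disjoint compact intervals in $(0,1/2)$, with dyadic endpoints, whose interiors cover $\cO\cap(0,1/2)$. It is obtained by repeatedly putting a small interval around the first uncovered point in an enumeration. The union of $\mathcal I$ is dense in $(0,1/2)$, and the natural order on $\mathcal I$ is dense and has no endpoints. For each $I\in\mathcal I$, fix $\lambda_I\in P$ with $\lambda_I([0,1])=I$.

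Fix enumerations of $\Omega$ and $\mathcal I$. The back-and-forth argument, always choosing the first admissible element, gives order isomorphisms $\Psi_x:(\Omega,\prec_x)\to\mathcal I$. Any finite number of its steps is locally constant in $x$. Hence so are $\Psi_x(\omega)$ and $\Psi_x^{-1}(I)$, for fixed $\omega$ and $I$.

Let $c(e,x)$ map each $I\in\mathcal I$ onto $I'=\Psi_{\bar ex}(e\Psi_x^{-1}(I))$ by $\lambda_{I'}\lambda_I^{-1}$. By \eqref{E: equiv}, this is an increasing bijection of a dense subset of $(0,1/2)$. It extends to a homeomorphism of $\R$ supported in $[0,1/2]$, and
\[c(ee',x)=c(e,\bar e'x)\,c(e',x).\]
On each $I\in\mathcal I$, the maps $c(e,x)^{\pm1}$ are dyadic and locally constant in $x$. By monotonicity and density, $c(e,x)$ depends continuously on $x$ in the uniform topology. Therefore $k_e(x,t)=(x,c(e,x)(t))$ defines an element of $\cM(X,J_0)$, and $e\mapsto\bar e\,k_e$ is an action.

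An element outside $G$ moves the first coordinate. An element $g\in G$ maps the interval $\Psi_x(1,0)$ onto $\Psi_x(g,0)$. This proves faithfulness, and the last assertion holds for any $t\in\Psi_x(1,0)$.
\end{proof}

\subsection{A countable perfect envelope}

\begin{lem}\label{L: B0}
There is a countable, local and perfect group $B_0\leqslant\cM$ that is normalized by $D$ and contains all $k_e$.
\end{lem}

\begin{proof}
We first show that $\cM$ is perfect, by the infinite repetition trick, cf.\ \cite{Mather}. Let $h\in\cM$ be supported in $X\times I$, with $I$ compact, and let $s\in P$ move $I$ entirely to the right of itself. The intervals $s^n(I)$ converge to a fixed point of $s$, which is rational by (P5) and so not in $\cO$. Hence $u=\prod_{n\geqslant0}s^nhs^{-n}$ belongs to $\cM$, and $h=[u,s]$.

Let $A\leqslant\cM$ be countable. The elements of $\cF_c$ that are everywhere locally in $A$ form a subgroup of $\cM$. It is countable, because each of its elements is determined by finitely many members of a countable basis of $X\times\R$ and finitely many elements of $A$.

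Start with the group generated by $P$ and the $k_e$, and repeat the following three enlargements in turn. Add all $D$--conjugates. Add two elements of $\cM$ for each element, whose commutator it is. Add all elements of $\cF_c$ that are everywhere locally in the current group. The union $B_0$ is countable, perfect and normalized by $D$. It is local because supports are compact.
\end{proof}

\section{Adding singularities}\label{S: singular}

\subsection{Singularities along a level}

We enlarge $B_0$ twice, each time with the following lemma. Its proof removes singularities one by one, as in the theory of finite germ extensions \cite{BHM}.

\begin{lem}\label{L: add}
Let $\eta$ be irrational. Let $A$ be a local perfect group whose elements are locally in $P$ at all points of $Y=X\times P\eta$. Let $\Lambda\leqslant\cF_c$ be a group such that each $\lambda\in\Lambda$
\begin{itemize}
\item fixes the level $\eta$ pointwise and is locally in $A$ outside this level, and
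\item agrees near the level $\eta$ with an element of $[\Lambda,\Lambda]$.
\end{itemize}
Then $A^+=\langle A,\Lambda\rangle$ has the following properties.
\begin{enumerate}
\item Every element of $A^+$ is locally in $A$ outside $Y$.
\item Let $c\in P$. An element of $A^+$ that fixes $(x,c\eta)$ agrees near this point with $c\lambda c^{-1}$, for some $\lambda\in\Lambda$.
\item The group $A^+$ is local and perfect.
\end{enumerate}
\end{lem}

\begin{proof}
Both $A$ and $\Lambda$ preserve $Y$, and so its complement. This gives (1).

We claim that each $h\in A^+$ agrees near $(x,c\eta)$ with some $c'\lambda c^{-1}$, where $c'\in P$ and $\lambda\in\Lambda$. Suppose that this holds for $h$, and let $g\in A\cup\Lambda$. If $g\in A$ or $c'\eta\neq\eta$, then $g$ is locally in $P$ at $(x,c'\eta)$, and the claim holds for $gh$. Otherwise $g\in\Lambda$, and $c'$ is the identity near $\eta$ by (P5). Then $gh$ agrees with $g\lambda c^{-1}$ near $(x,c\eta)$. The claim follows by induction on word length. If $h$ fixes $(x,c\eta)$, then $c'$ agrees with $c$ near $\eta$ by (P5). This gives (2).

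Let $N=[A^+,A^+]$, and note that $A\leqslant N$. Let $C$ be clopen and $\lambda_1,\lambda_2\in\Lambda$. Choose $s\in P$ that moves an interval $I$ off itself, where $X\times I$ contains both supports. Put $s'=s|_{X\setminus C}\in A$. Then $[\lambda_1,s'\lambda_2s'^{-1}]=[\lambda_1,\lambda_2]|_C$. Hence
\begin{equation}\label{E: restrict}
\lambda|_C\in N\quad\text{for all }\lambda\in[\Lambda,\Lambda].
\end{equation}

To prove (3), it suffices to show that every $h\in\cF_c$ that is everywhere locally in $A^+$ belongs to $N$. Call a point \emph{singular} if $h$ is not locally in $A$ there. The singular set is compact and lies in $Y$. By the claim, near each of its points it lies in a single level. So it meets only finitely many levels, and we induct on their number. If there are none, then $h\in A$.

Let $c\eta$ be one of these levels. By the claim and compactness, there is a finite clopen partition $\{C_i\}$ of $X$ such that $h$ agrees near $C_i\times\{c\eta\}$ with $c_i\lambda_ic^{-1}$, where $c_i\in P$ and $\lambda_i\in[\Lambda,\Lambda]$. By \eqref{E: restrict},
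\[w=\prod_i c\,(\lambda_i|_{C_i})\,c^{-1}\in N.\]
After conjugating $w$ by a compression that is the identity near $c\eta$, we may assume that its support misses all other singular levels of $h$. Then $hw^{-1}$ has no singular point on the level $c\eta$, and the same singular points as $h$ elsewhere. By induction, $hw^{-1}\in N$.
\end{proof}

\subsection{Marking a point}

We need a kind of singularity that does not already occur in $B_0$.

For $a,b\in\cF$, let $O(a,b)$ be the open set of points moved by $a$ or $b$. Let $Z(a,b)$ be the set of points $(x,t)$ such that $t$ is an isolated point of
\[\{t'\mid(x,t')\in\overline{O(a,b)}\}.\]
Such points are fixed by $a$ and $b$.

Given $(x,t)\in Z(a,b)$, choose a compact interval $I$ around $t$ such that $\{x\}\times I$ meets $\overline{O(a,b)}$ only in $(x,t)$. For $y\in X$, let $\nu(y)$ be the number, possibly infinite, of components of $(\{y\}\times I)\cap O(a,b)$. As $y\to x$, these sets accumulate only at $(x,t)$. So the germ of $\nu$ at $x$ does not depend on $I$.

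\begin{df}[$L$--singularities]
Let $L$ be an infinite set of positive integers. The pair $(a,b)$ has an \emph{$L$--singularity} at $(x,t)$ if this is an isolated point of $Z(a,b)$, and $\nu(U)$ differs from $L$ by a finite set for all sufficiently small neighborhoods $U$ of $x$.
\end{df}

Since $X$ is totally disconnected, a homeomorphism $\theta$ between open subsets of $X\times\R$ is locally of the form
\begin{equation}\label{E: form}
\theta(x,t)=(\sigma(x),\theta_x(t)),
\end{equation}
with all $\theta_x$ monotone. The same holds for $\theta^{-1}$, so $\sigma$ is a local homeomorphism of $X$. It follows that having an $L$--singularity at a point depends only on the germs of $a$ and $b$ there, and is invariant under conjugation by such maps $\theta$.

Each set $Z(a,b)$ has countably many isolated points, and each of them determines $L$ up to a finite set. As $B_0$ is countable, we can fix
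\[L=\{\ell_1<\ell_2<\cdots\}\]
such that \emph{no pair of elements of $B_0$ has an $L$--singularity}.

Fix $x_0\in X$ and a basis $X=U_1\supsetneq U_2\supsetneq\cdots$ of clopen neighborhoods of $x_0$. Put $C_n=U_n\setminus U_{n+1}$. For each $n$, choose $\ell_n$ disjoint open intervals in $(\xi,\xi+2^{-n})$, numbered from left to right. Let $\kappa_{n,i}$ be a dyadic homeomorphism from $\R$ onto the $i$--th one, \emph{decreasing for $i=1$ and increasing for $i>1$}.

For $a\in P$, let $\rho_n(a)\in P$ be equal to $\kappa_{n,i}a\kappa_{n,i}^{-1}$ on the $i$--th interval and to the identity elsewhere. Define $\mu(a)\in\cF_c$ by
\[\mu(a)_x=\rho_n(a)\quad(x\in C_n),\qquad\mu(a)_{x_0}=\mathrm{id}.\]
This is a homeomorphism because $\rho_n(a)$ tends uniformly to the identity. The homomorphism $\mu$ has the following properties.
\begin{itemize}
\item[(M1)] Each $\mu(a)$ fixes the level $\xi$ and the line $\{x_0\}\times\R$ pointwise. It is locally in $P$ outside $(x_0,\xi)$, and it is the identity near all other points of the level $\xi$.
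\item[(M2)] If $a\neq1$, then $\mu(a)$ has a non-trivial germ at $(x_0,\xi)$.
\item[(M3)] If $a,b$ generate $F$, then $(\mu(a),\mu(b))$ has an $L$--singularity at $(x_0,\xi)$.
\end{itemize}
For (M3), note that $O(\mu(a),\mu(b))$ is the union of the sets $C_n\times\kappa_{n,i}((0,1))$.

Let $\Lambda_1$ be generated by the groups $d\mu(P)d^{-1}$, $d\in D$. It is perfect because $P$ is. Lemma \ref{L: add}, with $\eta=\xi$, shows that
\[B_1=\langle B_0,\Lambda_1\rangle\]
is local and perfect. It is countable and normalized by $D$. Its elements are locally in $B_0$ outside $X\times P\xi$, and therefore locally in $P$ on $X\times Pp$.

\subsection{Encoding}

Let $\mathcal A$ be the group of all $h\in\cF$ that are everywhere locally in $B_1$, have bounded displacement $|h_x(t)-t|$, and are the identity on $X\times(-\infty,t_0)$ for some $t_0$. Two elements of $\mathcal A$ agree \emph{at infinity} if they agree on $X\times(t_0,\infty)$ for some $t_0$.

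Put $W=(1/4,3/4)$. Choose $s\in\wT$ that moves every point of $W$ to the right and fixes the complement of $W+\Z$. Choose a non-empty open interval $V\subset W$ whose images $s^k(V)$, $k\in\Z$, are pairwise disjoint. Choose $r\in\wT$ with $r(W)\subset V+1$.

Let $\mathcal T$ be a finite generating set of $\wT$ that contains $r$ and $s$. For $\tau\in\mathcal T$, let $\tau^+\in\mathcal A$ be a dyadic homeomorphism of $\R$ that equals $\tau$ on $[0,\infty)$.

Storing elements at sparse positions and recovering them by commutators goes back to wreath product embeddings such as \cite{NN}. See \cite{LRM} for homeomorphism groups. The point of the next lemma is property (2).

\begin{lem}\label{L: encode}
There is $f\in\mathcal A$ such that the group $\Gamma$ generated by $f$ and the $\tau^+$, $\tau\in\mathcal T$, has the following properties.
\begin{enumerate}
\item Every element of $B_1$ is conjugate under $P$ to an element of $\Gamma$.
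\item For every $d\in D$, the map $dfd^{-1}$ agrees at infinity with an element of $[\Gamma,\Gamma]$.
\end{enumerate}
\end{lem}

\begin{proof}
Enumerate $B_1=\{b_1,b_2,\ldots\}$ and $D=\{d_1,d_2,\ldots\}$. We define elements $f_j\in B_1(X,W+j)$ recursively, starting from $f_0=1$.

Given $f_{j-1}$, define $e_{i,j}\in B_1(X,V+j)$ for $1\leqslant i\leqslant j$ as follows.
\begin{itemize}
\item If $i=2m-1$, then $e_{i,j}$ is a $P$--conjugate of $b_m$ when $j=i$, and $e_{i,j}=1$ when $j>i$.
\item If $i=2m$, then $e_{i,j}=r\,d_mf_{j-1}d_m^{-1}\,r^{-1}$.
\end{itemize}
By Lemma \ref{L: two}, we can write
\[e_{i,j}=[a_{4i-3,j},a_{4i-2,j}]\,[a_{4i-1,j},a_{4i,j}],\qquad a_{l,j}\in B_1(X,V+j).\]
Put $a_{l,j}=1$ for $l>4j$, and
\[f_j=\prod_{l=1}^{4j}s^{2^l}a_{l,j}\,s^{-2^l}.\]
The product $f=\prod_{j\geqslant1}f_j$ is locally finite and belongs to $\mathcal A$.

Let $u_l=s^{-2^l}fs^{2^l}$. It belongs to $\Gamma$, because $s$ and $s^+$ agree on $[0,\infty)$ and preserve this half-line. It preserves each set $X\times s^k(V+j)$ and is the identity outside their union. On such a set it is the identity unless $k=2^{l'}-2^l$ for some $l'\geqslant1$. On $X\times(V+j)$ it equals $a_{l,j}$.

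If $l\neq m$, then $2^{l'}-2^l=2^{m'}-2^m$ forces $l'=l$ and $m'=m$. Hence $[u_l,u_m]=\prod_j[a_{l,j},a_{m,j}]$, and
\[e_i:=\prod_{j\geqslant i}e_{i,j}=[u_{4i-3},u_{4i-2}]\,[u_{4i-1},u_{4i}]\in[\Gamma,\Gamma].\]
The element $e_{2m-1}$ is a $P$--conjugate of $b_m$, which proves (1). The element $(r^+)^{-1}e_{2m}r^+$ agrees with $d_mfd_m^{-1}$ at infinity, which proves (2).
\end{proof}

Fix an increasing dyadic homeomorphism $\kappa:\R\to(0,p)$. For $h\in\mathcal A$, let $\kappa_*h$ be equal to $\kappa h\kappa^{-1}$ on $X\times(0,p)$ and to the identity elsewhere. It is continuous at the level $p$ because $h$ has bounded displacement. Thus $\kappa_*$ is a homomorphism into $\cF_c(X,J_0)$, and it commutes with conjugation by $D$. We put
\[\Lambda_2=\kappa_*\Gamma,\qquad B=\langle B_1,\Lambda_2\rangle.\]

\begin{prop}\label{P: B}
The group $B$ is local, perfect and normalized by $D$. Its elements are locally in $B_1$ outside $X\times Pp$. The group $H(B)$ is finitely generated.
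\end{prop}

\begin{proof}
The elements of $\Lambda_2$ fix the level $p$ pointwise and are locally in $B_1$ outside it. The group $\wT$ is perfect, and Lemma \ref{L: encode}(2) applies to $d=1$. So each generator of $\Gamma$, and hence each element of $\Gamma$, agrees at infinity with an element of $[\Gamma,\Gamma]$. Thus Lemma \ref{L: add} applies with $A=B_1$, $\Lambda=\Lambda_2$ and $\eta=p$. It shows that $B$ is local and perfect, and that its elements are locally in $B_1$ outside $X\times Pp$.

An element $d\in D$ normalizes $B_1$ and commutes with each $\kappa_*\tau^+$. The map $d(\kappa_*f)d^{-1}$ is locally in $B_1$ outside the level $p$. By Lemma \ref{L: encode}(2), it agrees near that level with an element of $\Lambda_2$. So it belongs to $B$ by locality, and $D$ normalizes $B$.

By (P2), if $b\in B_1$, then $\kappa_*b$ is conjugate to $b$ under $P$. Lemma \ref{L: encode}(1) therefore gives $B=\langle P,\Lambda_2\rangle$.

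Write $b\in B(X,J_0)$ as a word in elements of $P$ and $\Lambda_2$. Choose a compression that commutes with $b$ and with the letters from $\Lambda_2$, and moves the supports of the other letters into $J_0$. Conjugating by it shows that $B(X,J_0)=\langle P(J_0),\Lambda_2\rangle$. Hence $\widehat B(X,J_0)$ lies in $\langle\wT,\widehat\Lambda_2\rangle$.

Every interval of length less than $1$ is mapped into $J_0$ by an element of $\wT$. By Lemma \ref{L: frag}, $H(B)=\langle\wT,\widehat\Lambda_2\rangle$. Both $\wT$ and $\Lambda_2$ are finitely generated.
\end{proof}

\section{The automorphism group}\label{S: aut}

We put $H=H(B)$. Since $Q$ normalizes $B$ and commutes with $\delta$, it normalizes $H$. Let $z_0\in\Sigma$ be the image of $(x_0,\xi)$.

\subsection{Recognizing the marked points}

\begin{df}[Marked points]
A point $z\in\Sigma$ is \emph{marked} if
\begin{itemize}
\item[(i)] some pair of elements of $H$ has an $L$--singularity at $z$, and
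\item[(ii)] every element of $H$ that fixes $z$ fixes pointwise an open arc containing $z$.
\end{itemize}
\end{df}

Every homeomorphism of $\Sigma$ that normalizes $H$ permutes the marked points.

\begin{lem}\label{L: marked}
The point $z_0$ is marked, and $\mu$ induces an isomorphism from $P$ onto the group of germs at $z_0$ of its stabilizer in $H$. Every marked point lies in the orbit of $z_0$ under $HQ$.
\end{lem}

\begin{proof}
By Lemma \ref{L: germs}, we may work with the germs of $B$ at a point $(x,t)$.

If $t\notin\cO$, then all elements of $B$ are locally in $B_0$ at $(x,t)$. So (i) fails by the choice of $L$.

If $t=cp$ with $c\in P$, then $c(\kappa_*s^+)c^{-1}$ fixes $(x,t)$ but no open arc around it. So (ii) fails.

Let $t=c\xi$ with $c\in P$. The elements of $B$ are locally in $B_1$ at $(x,t)$. By Lemma \ref{L: add}(2), the germs that fix $(x,t)$ are those of $c\Lambda_1c^{-1}$. By (M1), $d\mu(a)d^{-1}$ is the identity near $(x,\xi)$ unless $x=dx_0$. So if $x\notin Dx_0$, all these germs are trivial and (i) fails.

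As $D$ acts freely, the germs of $\Lambda_1$ at $(x_0,\xi)$ are exactly those of $\mu(P)$. The first sentence of the lemma now follows from (M1)--(M3).

Finally, let $x=\varphi^nqx_0$ with $q\in Q$. Then $(x,c\xi)$ has the same image in $\Sigma$ as $(qx_0,c\xi+n)$. Since $c\xi+n\in P\xi$, Lemma \ref{L: germs} shows that this image lies in $Hqz_0$.
\end{proof}

\subsection{Rigidity}

\begin{lem}\label{L: open}
Let $\theta$ be a homeomorphism of $\Sigma$ that normalizes $H$ and fixes $z_0$. Then $\theta$ agrees with an element of $H$ on some non-empty open set.
\end{lem}

\begin{proof}
We use the box $X\times J_1$, where $J_1=(\xi-\frac13,\xi+\frac13)$, as a chart at $z_0$. Near $(x_0,\xi)$, the map $\theta$ has the form \eqref{E: form}, where $\sigma$ is a homeomorphism between neighborhoods of $x_0$ that fixes $x_0$.

\medskip
\emph{Claim 1:} For all large $n$, we have $\sigma(C_n)=C_n$. For $x\in C_n$, the map $\theta_x$ is increasing, and it agrees on $\kappa_{n,2}((0,1))$ with a dyadic map that does not depend on $x$.

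\begin{proof}[Proof of Claim 1]
By Lemma \ref{L: marked} and Theorem \ref{T: brin}, there is a dyadic homeomorphism $\beta$ of $\R$ such that $\theta\mu(a)$ and $\mu(\beta a\beta^{-1})\theta$ have the same germ at $z_0$, for every $a\in P$. For two generators $a$ of $F$, these maps agree on one neighborhood $U_m\times J_2$ of $(x_0,\xi)$.

Let $x\neq x_0$ be close to $x_0$, say $x\in C_n$ and $\sigma(x)\in C_{n'}$. Then $n$ and $n'$ are large. So $J_2$ contains $(\xi,\xi+2^{-n})$, and $\theta_x(J_2)$ contains $(\xi,\xi+2^{-n'})$. In particular, $\rho_n(F)$ preserves $J_2$, and
\[\theta_x\,\rho_n(a)=\rho_{n'}(\beta a\beta^{-1})\,\theta_x\quad\text{on }J_2,\text{ for all }a\in F.\]
Thus $\theta_x$ maps the set of points moved by $\rho_n(F)$ onto the set of points moved by $\rho_{n'}(\beta F\beta^{-1})$. The components of these sets are the $\ell_n$ intervals $\kappa_{n,i}((0,1))$ and the $\ell_{n'}$ intervals $\kappa_{n',i}\beta((0,1))$. Hence $n'=n$. The same argument applies to $\theta^{-1}$, so $\sigma(C_n)=C_n$ for large $n$.

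The map $\theta_x$ sends the $i$--th interval to the $\pi(i)$--th, where $\pi(i)=i$ if $\theta_x$ is increasing and $\pi(i)=\ell_n+1-i$ otherwise. Then $\beta^{-1}\kappa_{n,\pi(i)}^{-1}\theta_x\kappa_{n,i}$ is a homeomorphism of $(0,1)$ that commutes with $F$. By (P1),
\begin{equation}\label{E: theta}
\theta_x=\kappa_{n,\pi(i)}\,\beta\,\kappa_{n,i}^{-1}\quad\text{on }\kappa_{n,i}((0,1)).
\end{equation}
We may assume that $\ell_n\geqslant3$. If $\theta_x$ were decreasing, then \eqref{E: theta} would make $\beta$ increasing for $i=1$ and decreasing for $i=2$. So $\theta_x$ is increasing, and \eqref{E: theta} for $i=2$ gives the last assertion.
\end{proof}

\emph{Claim 2:} The map $\sigma$ is the identity near $x_0$.

\begin{proof}[Proof of Claim 2]
The homeomorphism $\theta$ permutes the flow lines. The set of points where it preserves their direction is open and closed, and it is non-empty by Claim 1. As $\Sigma$ is connected, $\theta$ preserves the direction everywhere.

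By Claim 1, $\sigma$ restricts to a homeomorphism of $U_N$ for some large $N$. Let $\varphi_N$ be the first return map of $\varphi$ to $U_N$. It is a minimal homeomorphism of $U_N$.

A flow line crosses the box $U_N\times J_1$ in a sequence of segments $\{\varphi_N^jx\}\times J_1$, in the order of $j\in\Z$. Each segment contains exactly one point of $S=U_N\times\{\xi\}$ and exactly one point of
\[\theta(S)=\{(\sigma(x),\theta_x(\xi))\mid x\in U_N\}.\]
Now $\theta$ maps consecutive points of $S$ on a flow line to consecutive points of $\theta(S)$. Therefore $\sigma\varphi_N=\varphi_N\sigma$. The fixed set of $\sigma$ in $U_N$ is closed, is $\varphi_N$--invariant and contains $x_0$. So it is all of $U_N$.
\end{proof}

By the two claims and (P2), $\theta$ is locally in $P$ on $C_n\times\kappa_{n,2}((0,1))$ for large $n$. We conclude by Lemma \ref{L: germs}.
\end{proof}

\begin{prop}\label{P: aut}
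The normalizer of $H$ in the homeomorphism group of $\Sigma$ is $H\rtimes Q$. Hence $\Aut(H)=H\rtimes Q$.
\end{prop}

\begin{proof}
We have $H\cap Q=1$, because $H$ preserves all flow lines. Let $\theta$ normalize $H$. By Lemma \ref{L: marked}, after multiplying $\theta$ by an element of $HQ$ we may assume that it fixes $z_0$. By Lemma \ref{L: open}, it agrees with some $h_0\in H$ on a non-empty open set $U$.

Let $z\in\Sigma$. By minimality, $hz\in U$ for some $h\in H$. Near $z$ we then have
\[\theta=(\theta h\theta^{-1})^{-1}\,\theta h=(\theta h\theta^{-1})^{-1}\,h_0h.\]
So $\theta$ agrees with an element of $H$ near every point.

In particular, $\theta$ moves each point $z$ along its flow line by a unique time $\Delta(z)$. The function $\Delta$ agrees locally with the corresponding functions of elements of $H$, so it is continuous and bounded. Hence $(x,t)\mapsto(x,t+\Delta(x,t))$ is an element of $\cF$ that lifts $\theta$, commutes with $\delta$, and is everywhere locally in $B$. Thus $\theta\in H$. The last assertion follows from Proposition \ref{P: spatial}.
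\end{proof}

\subsection{The embedding theorems}

\begin{proof}[Proof of Theorem \ref{main2}]
The group $H$ is finitely generated and simple by Propositions \ref{P: B} and \ref{P: simple}. Proposition \ref{P: aut} gives (3).

The elements $k_e$ of Proposition \ref{P: realization} belong to $B(X,J_0)$. The embedding $b\mapsto\widehat b$ of this group into $H$ commutes with conjugation by $Q$. Therefore
\[\iota:E\to H\rtimes Q,\qquad\iota(e)=\bar e\,\widehat{k_e},\]
is an injective homomorphism. Its composition with the projection to $Q$ is the quotient map. This proves (2) and the equality $\iota^{-1}(H)=G$.

Let $t_1$ be the point that Proposition \ref{P: realization} gives for $x_0$, and extend it to a dense sequence $t_1,t_2,\ldots$ in $\R$. Declare $h\in H$ positive if $h_{x_0}(t_i)>t_i$ for the first $i$ with $h_{x_0}(t_i)\neq t_i$. By Proposition \ref{P: simple}, this defines a left-order on $H$. By the choice of $t_1$, the map $\iota:G\to H$ preserves the order.
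\end{proof}

\begin{proof}[Proof of Theorem \ref{main1}]
Apply Theorem \ref{main2} to $E=G\times Q$, where $G$ is any finitely generated left-ordered group. There are continuum many isomorphism classes of such groups $G$, see for instance \cite{HL}. Each resulting group $H$ has only countably many finitely generated subgroups. So continuum many isomorphism classes of groups $H$ occur.
\end{proof}

\begin{proof}[Proof of Corollary \ref{C: intro}]
For (1), take $E=G$. For (2), take $E=G\rtimes\Aut(G)$, which is countable. For (3), a virtually left-orderable group $E$ has a left-orderable normal subgroup $G$ of finite index, and Theorem \ref{main2} applies. Conversely, if $\Out(H)$ is finite, then every subgroup of $\Aut(H)$ meets $H$ in a subgroup of finite index.
\end{proof}

\end{document}
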